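\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that regular polygonal tiles with\\
seven or more sides compute at temperature 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Gilbert,
Hendricks, Patitz and Rogers: for every $n\ge7$, directed temperature-1 systems
of regular $n$-gon tiles are computationally universal. The original proof builds
different bit-reading gadgets for different $n$, checks them by summing roots of
unity along paths of tiles, and then normalizes them to a grid. We show instead
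that the positions available to tiles are dense, and that paths of tiles can join
such positions along a prescribed drawing. It then suffices to check one small
configuration, of the same form for every $n$, and to draw one cell of the
simulation.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, simple components build a structure by following
local binding rules. The standard model is Winfree's abstract Tile Assembly Model
(aTAM)~\cite{Winfree}, whose components are square tiles with glues on their
sides. It is computationally universal when a tile can be required to match two
glues at once. At \emph{temperature 1} a single glue always suffices, and Meunier
and Regnault showed that directed aTAM systems then cannot perform Turing
computation~\cite{MR}. Universality returns if the geometry is rich enough for
earlier tiles to block some paths of later tiles while letting others pass. This
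happens for cubes~\cite{CFS}, for squares with bumps and dents~\cite{FPSS}, and
for polyominoes of size at least three~\cite{FHPRS}.

Gilbert, Hendricks, Patitz and Rogers~\cite{GHPR} proved that it also happens for
the regular $n$-gon whenever $n\ge7$. Theirs is the only earlier proof that we
know. It verifies a bit-reading gadget for each of $n=7,\dots,14$, and a family
of gadgets, divided by parity, for $n\ge15$. The gadgets displace later tiles, so
a further construction shifts paths back to a grid and normalizes their
endpoints. The Turing machine simulation is then taken from~\cite{FHPRS}.

This paper reproves that theorem without constructing the connecting paths
explicitly. Because the available positions are dense, the few tiles that do the
blocking need only satisfy strict inequalities. A general wiring lemma supplies
all other tiles, and it reaches its endpoints exactly, so nothing has to be
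normalized. The other results of~\cite{GHPR}, on pairs of shapes, irregular
shapes and $n\le6$, are not treated here.

We assume no result from earlier work, but we use several of its ideas. Zig-zag
simulation in which bits are read by blocking is due to Cook, Fu and
Schweller~\cite{CFS}. Fekete et al.~\cite{FHPRS} formalized bit-reading gadgets
and moved paths between translates of a grid, as does~\cite{GHPR}.
From~\cite{GHPR} we also take the description of positions by roots of unity, and
the principle that one path can pass through the gap between a blocked path and
its blocker. Our grid is a double-lattice packing in the sense of Kuperberg and
Kuperberg~\cite{KK}, and the density argument in Section~\ref{sec:roots} is
folklore.

Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:main} states the
theorem and reduces it to simulating a simple automaton.
Sections~\ref{sec:roots} and~\ref{sec:grid} prove the wiring lemma.
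Section~\ref{sec:gadget} gives the bit-reading gadget, and
Section~\ref{sec:system} defines the tile system and proves it correct.

\section{Preliminaries}\label{sec:prelim}

We use the polygonal TAM of~\cite[Section 2]{GHPR}, which derives from the
free-body model of Demaine et al.~\cite{OneTile}.

\paragraph{Polygonal Tiles}
A \emph{tile type} is a polygon with glues on some of its sides. Glues come in
complementary pairs $g,g^*$, and all of ours have strength $1$. A \emph{tile} is a
translated and rotated copy of a tile type. Two polygons \emph{overlap} if their
interiors meet. Two non-overlapping tiles \emph{bind} if they share a whole side
on which their glues are complementary.

\paragraph{Tile System}
A temperature-1 \emph{tile assembly system} (TAS) is a triple $(T,\sigma,\tau)$
with $\tau=1$, where $T$ is a finite set of tile types and $\sigma$ is the seed
assembly. Our seed will be a single tile.

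\paragraph{Assembly Process}
Starting from $\sigma$, tiles attach one at a time, in any order. A tile may
attach if it binds to a tile already present and overlaps none. The assemblies
obtained in this way, including limits, are \emph{producible}. A producible
assembly is \emph{terminal} if no tile can attach to it. The system is
\emph{directed} if it has exactly one terminal assembly.

\section{Bit-Reading and Turing Machine Simulation}\label{sec:main}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1]{GHPR}}]\label{thm:main}
Let $n\ge7$. For every deterministic one-tape Turing machine $M$ and input $w$,
some directed TAS with $\tau=1$, all of whose tiles are congruent regular
$n$-gons, simulates $M$ on $w$.
\end{theorem}

The simulation has the same form as in~\cite{GHPR}. A path of tiles grows in
zig-zag rows, and the shape of row $t$ spells out in binary the configuration of
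$M$ after $t$ steps. The terminal assembly is finite if and only if $M$ halts.

\subsection{Overview of the gadget}

A bit is written by growing a peak at one of two places. To read it, the path in
the next row forks into two branches. Each branch probes downward at the place
where the opposite bit would have its peak, so the wrong branch is stopped. The
difficulty is that the upper branch, when stopped, must not trap the lower one.
The lower branch has to fit between the last tile of the probe and the peak. For
$n\ge7$ there is room to do so at the neck where two of its tiles meet
(Figure~\ref{fig:gate}).

\subsection{Turing machine simulation}

A \emph{zig-zag automaton} has finitely many states, each facing east or west,
and a partial transition function $f(q,b)=(q',b')$, where $b$ and $b'$ are bits.
It moves among cells indexed by $\Z^2$, starting at $(0,0)$ in an east-facing
state $q_0$. In state $q$ it reads the bit $b$ in the cell beneath it, taking
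$b=0$ if that cell is unvisited. If $f(q,b)$ is undefined, it stops. Otherwise it
writes $b'$ in its own cell and enters $q'$. It then moves one cell forward if
$q'$ faces the same way as $q$, and one cell up if not. The automaton is
\emph{safe} if $f(q,1)$ is undefined whenever its run is in state $q$ above an
unvisited cell.

\begin{lemma}\label{lem:tm}
For every $M$ and $w$ there is a safe zig-zag automaton whose row $t$ encodes the
configuration of $M$ on $w$ after $t$ steps. It stops if and only if $M$ halts.
\end{lemma}

\begin{proof}
Let the head and the input start at tape square $0$. Let $c_t$ be the word that
lists squares $-2t,\dots,|w|+2t$ at time $t$ between two markers $\#$. The letter
under the head also records the state of $M$. Encode letters by blocks of bits of
a fixed length. The automaton writes $c_0$ from memory. At the end of each row it
turns, or stops if the row contains a halting state.

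Suppose it has turned after writing $c_t$. List $c_t=a_1\cdots a_m$ and
$c_{t+1}=a'_{-1}\cdots a'_{m+2}$ in the new direction of travel. The two outer
letters of $c_{t+1}$ are $\#$. Every other $a'_k$ is determined by
$a_{k-1},a_k,a_{k+1}$, where markers and missing letters count as blanks. By
remembering its last three letters, the automaton can thus write $a'_{k-2}$ while
reading $a_k$. After the second $\#$ it writes the four remaining letters from
memory. It is above unvisited cells only while writing these four letters or
$c_0$, or when stopping. There it uses separate states with no transition on $1$.
\end{proof}

\section{Tile Positions and Complex Roots}\label{sec:roots}

Fix $n\ge7$ and identify the plane with $\mathbb{C}$. Let $\omega=e^{2\pi i/n}$
and let $U$ be the set of its powers. Let $P$ be the regular $n$-gon whose sides
have midpoints $u/2$ for $u\in U$. Its inscribed circle has diameter $1$, and its
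circumscribed circle has diameter
\[
D=1/\cos(\pi/n)<1.11 .
\]
Copies of $P$ whose centers are at least $D$ apart do not overlap.

Call $z+P$ the \emph{positive} polygon at $z$, and $z-P$ the \emph{negative} one.
For even $n$ they are the same set, and the sign is only a label. For $u\in U$,
the positive polygon at $z$ and the negative polygon at $z+u$ share a side and do
not overlap, since the half-turn about $z+u/2$ exchanges them. A \emph{chain} is
a sequence of polygons of alternating sign in which consecutive polygons are
related in this way. Its \emph{steps} are the differences of consecutive centers.
A \emph{wire} is a chain in which no two terms overlap.

\begin{observation}\label{ob:quarter}
A chain whose steps lie in a closed sector of angle at most $\pi/2$ is a wire.
\end{observation}

Indeed, the steps are unit vectors with nonnegative inner products, so a sum of
two or more of them has length at least $\sqrt2>D$.

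Let $\Lambda=(\omega-1)\Z[\omega]$, the additive group generated by the numbers
$u-1$ with $u\in U$. A \emph{site} is a positive polygon centered in $\Lambda$ or
a negative polygon centered in $\Lambda+1$. If one polygon of a chain is a site,
then all are.

\begin{observation}\label{ob:dense}
Every chain can be made a chain of sites by an arbitrarily small translation.
\end{observation}

To see this, note that $|\omega-1|=2\sin(\pi/n)<1$ because $n\ge7$. So $\Lambda$
contains the arbitrarily fine lattices $(\omega-1)^m(\Z+\Z\omega)$, $m\ge1$, and
is dense.

\section{Grids and Wires}\label{sec:grid}

We first arrange sites into grids, within which paths are easy to route. We then
pass between grids by changing a single step.

\subsection{Honeycombs}

Let $k$ be the integer nearest to $n/3$, and put $\phi=\pi-2\pi k/n$ and
$\xi=e^{i\phi}$. Then $1,-\xi,-\bar\xi\in U$. For $n\equiv0,1,2\pmod3$, the angle
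$\phi$ is $\frac\pi3$, $\frac\pi3+\frac{2\pi}{3n}$, $\frac\pi3-\frac{2\pi}{3n}$
respectively. Hence
\begin{equation}\label{eq:phi}
\pi/4\le\phi\le3\pi/7,\qquad 0.2<\cos\phi<0.71,\qquad \sin\phi>0.7 .
\end{equation}
Let $\Gamma=\Z(1+\xi)+\Z(1+\bar\xi)$, a lattice contained in $\Lambda$. Let $H$
consist of the positive sites centered in $\Gamma$ and the negative sites
centered in $\Gamma+1$. Join each $z\in\Gamma$ by edges to $z+1$, $z-\xi$ and
$z-\bar\xi$. These edges divide the plane into congruent hexagons. We call the
translates $H+\lambda$, $\lambda\in\Lambda$, \emph{honeycombs}. Every site lies
in a honeycomb, and translation by an element of $\Gamma$ preserves each
honeycomb.

\begin{lemma}\label{lem:honey}
Distinct sites of a honeycomb do not overlap.
\end{lemma}

\begin{proof}
Two centers differ by $j(1+\cos\phi)+e+i\ell\sin\phi$, where $j$ and $\ell$ are
integers of equal parity and $e\in\{-1,0,1\}$. If $|j|\ge2$ or $|\ell|\ge2$, this
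has modulus greater than $1.4$ by~\eqref{eq:phi}. If $|j|=|\ell|=1$, it is an edge
when $e=-j$, and otherwise has modulus greater than $1.2$. If $j=\ell=0$, it is
an edge.
\end{proof}

The vectors $1,\xi,-\bar\xi,-1,-\xi,\bar\xi$ cut the plane into six closed
\emph{sectors}, each of angle at most $\pi/2$. In counterclockwise order we name
them NE, N, NW, SW, S, SE. One bounding vector of each sector is a honeycomb step
from positive polygons, and the other is a honeycomb step from negative polygons.
Taking these two steps alternately from any polygon gives an infinite wire, which
we call a \emph{ray}. A ray stays within bounded distance of a half-line parallel
to the sum of its two steps. We call this its \emph{direction} and name it after
the sector. A ray that starts at a site stays in one honeycomb. A \emph{strand}
is a two-way infinite wire of sites whose two ends are rays with different
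directions.

\subsection{The wiring lemma}

A \emph{marked arc} is a simple polygonal arc $\gamma$ with finitely many
\emph{marks} on it. The marks are points of $\Gamma$ and include both endpoints.
Each mark $p$ carries a \emph{pattern} $S_p$, which is a ray of sites if $p$ is an
endpoint and a strand otherwise. The directions in which $\gamma$ emanates from
$p$ must be those of the rays of $S_p$.

\begin{lemma}\label{lem:wire}
For every marked arc $\gamma$ there is $\varepsilon>0$ such that, for every
$\delta>0$ and all sufficiently large integers $L$, some finite wire has the
following properties.
\begin{enumerate}
\item[(a)] It runs through the patterns $S_p+Lp$ in the order and sense of
$\gamma$, from the initial site of the first to the initial site of the last.
Within distance $\varepsilon L$ of $Lp$ it coincides with $S_p+Lp$.
\item[(b)] From one mark to the next it stays within distance $\delta L$ of the
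corresponding subarc of $L\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that the closed discs of radius $2\varepsilon$ about the
marks are disjoint and meet $\gamma$ only in radii.

\emph{Changing honeycombs.} Let $\lambda\in\Lambda$ and $u\in U$. The positive
site at $\lambda$ lies in $H+\lambda$, and the adjacent negative site at
$\lambda+u$ lies in $H+\lambda+(u-1)$. Choose a sector containing $u$. Attach the
ray of this sector to the second site, and the ray of the opposite sector to the
first. Traversed toward the second site, the resulting chain has all its steps in
the chosen sector, so it is a strand by Observation~\ref{ob:quarter}. It joins the
two honeycombs and may be used in either sense. Since the numbers $u-1$ generate
$\Lambda$, any two honeycombs are joined by a finite sequence of such strands.

Between each two consecutive marks, insert new marks carrying such a sequence.
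\emph{The two rays that face each other along any subarc between consecutive
marks now lie in a common honeycomb.} To give $\gamma$ the required direction at
a new mark, make a tiny polygonal detour there. We do this outside the discs,
keeping $\gamma$ simple and moving it by less than $\delta/2$. Give the new marks
small discs of their own, so that all discs are still disjoint and meet $\gamma$
only in radii. A new mark $p$ need not lie in $\Gamma$, so we translate its
pattern by a point of $\Gamma$ nearest to $Lp$. The arc and its patterns are now
fixed, and $O(1)$ below means bounded independently of $L$.

\emph{Following the arc.} Scale the arc and the discs by $L$, and let $p,q$ be
consecutive marks. Follow the outgoing ray at $Lp$ to the boundary of its disc.
Continue in the common honeycomb, along the hexagons met by the subarc, to where
the facing ray leaves the disc at $Lq$. (This takes $O(1)$ extra edges at each
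end.) Follow that ray inward, and erase all loops. The resulting \emph{link} is a
wire by Lemma~\ref{lem:honey}, and it lies within $O(1)$ of the subarc. Join
consecutive links by the finite middle parts of the strands.

The walks along hexagons enter the discs only to depth $O(1)$. So for large $L$
the chain we have built coincides with the patterns in the concentric discs of
half the radius, and it satisfies (a) and (b). Different subarcs meet only at
marks, and there at a positive angle. Two overlapping terms of the chain, which
cannot belong to one link, would therefore lie within $O(1)$ of some $Lp$. They
would then be two terms of one pattern, which is impossible because patterns are
wires.
\end{proof}

\begin{observation}\label{ob:apart}
Suppose two marked arcs meet only at common marks. For small $\delta$ and large
$L$, wires satisfying (a) and (b) for these arcs can overlap only where their
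patterns at a common mark overlap.
\end{observation}

Indeed, use the smaller $\varepsilon$ for both arcs. By compactness, for small
$\delta$ and large $L$, a point within $\delta+D/L$ of both arcs is within
$\varepsilon/2$ of a common mark. By (b) every overlap occurs at such a point,
scaled by $L$, and there (a) applies.

\section{The Bit-Reading Gadget}\label{sec:gadget}

\subsection{Blocking one wire while another passes}

The gadget uses three strands: a probe $A$, a passing wire $B$ and a blocker $C$.

\begin{lemma}\label{lem:gate}
There are strands $A$, $B$, $C$, with directions $\{\mathrm N,\mathrm S\}$,
$\{\mathrm{NW},\mathrm{NE}\}$, $\{\mathrm{SW},\mathrm{SE}\}$ respectively, and a
ray $A^+$ forming the northern end of $A$, such that
\begin{enumerate}
\item[(i)] no two of $A^+$, $B$, $C$ overlap, and
\item[(ii)] the first site of $A$ south of $A^+$ overlaps a site of $C$.
\end{enumerate}
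\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\def\gon{(15:.5176) \foreach \a in {45,75,...,345}{ -- (\a:.5176)} -- cycle}
\foreach \x/\y in {.5/0,1.5/0,2.5/0,3/.866,-.5/0,-1.5/0,-2.5/0,-3/.866}
  \draw[shift={(\x,\y)},fill=blue!15] \gon;
\foreach \x/\y in {0/.95,-.5/1.816,0/2.682}
  \draw[shift={(\x,\y)},fill=yellow!40] \gon;
\foreach \x/\y in {0/-.95,-1/-.95,-1.5/-1.816,-2.5/-1.816,.5/-1.816,1.5/-1.816}
  \draw[shift={(\x,\y)},fill=gray!35] \gon;
\draw[shift={(0,-.05)},red,thick,dashed] \gon;
\node at (0,.95) {$A^+$}; \node at (1.5,0) {$B$}; \node at (0,-1) {$C$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:gate} for $n=12$. The dashed site of $A$ is blocked by
$C$, and $B$ passes through the gap.}
\label{fig:gate}
\end{figure}

\begin{proof}
We construct three wires without requiring them to consist of sites. The centers
compared in (i) will be at least $\mu$ apart, for a constant $\mu>D$. Both (i) and
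(ii) then survive small translations of the three wires, so
Observation~\ref{ob:dense} completes the proof.

Let $d\in U$ be nearest to $-i$, and let $\theta\le\pi/n$ be the angle between
them. Choose $h$ from the table, and put $\mu^2=h^2+\frac14$. (For $n=9$ we have
$\theta=\pi/18$.)
\[
\begin{array}{c|cccc}
 & h & \mu^2 & D^2 & \theta\\ \hline
n=7 & 1 & 1.25 & <1.24 & \pi/14\\
n=8 & 0.99 & >1.23 & <1.18 & 0\\
n\ge9 & 0.95 & >1.15 & <1.14 & \le\pi/10
\end{array}
\]
In every row $D<\mu<1.2$. Let $\eta=e^{i\beta}$, where $\beta=0$ for even $n$ and
$\beta=\pi/n$ for odd $n$. Then $-\eta\in U$, $\cos\beta>0.9$ and
$0\le\sin\beta<0.44$.

\emph{The probe.} Let $A^+$ be the N ray from the positive polygon at $ih$.
Complete $A$ with the S ray from the negative polygon at $ih+d$. Going south, all
steps are within $\pi/4$ of $-i$, so $A$ is a wire. By~\eqref{eq:phi}, the centers
of $A^+$ other than $ih$ have $|\Re z|<0.71$ and $\Im z>1.65$.

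\emph{The passing wire.} Let $B$ consist of the positive polygon at $-\frac12$,
the negative polygon at $\frac12$, the NE ray from the positive polygon at
$\frac12+\eta$, and the mirror image of this ray in the imaginary axis. The steps
from $-\frac12$ eastward are $1,\eta,1,\xi,1,\xi,\dots$, so this part is a wire,
and so is its mirror image. The remaining pairs of centers are more than $2.8$
apart, so $B$ is a wire. Its centers are $\pm\frac12$, then two with
$|\Re z|>1.4$ and $0\le\Im z<0.44$, and then others with $|\Re z|>2.4$ and
$\Im z\ge0$.

\emph{The blocker.} Let $C$ consist of the SW and SE rays from the negative
polygon at $-ih$. It is a simple path in a translate of $H$, hence a wire. Its
centers are $-ih$, $-1-ih$, and others with $\Im z<-1.65$.

We now check (i). By the bounds just listed, two centers from different members of
$A^+,B,C$ differ by more than $1.2$ in real or imaginary part, with six
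exceptions. The four pairs $(\pm ih,\pm\frac12)$ and the pair
$(-1-ih,-\frac12)$ are at distance exactly $\mu$. The pair
$(-1-ih,-\frac12-\bar\eta)$ has squared distance
\[
(\cos\beta-\tfrac12)^2+(h+\sin\beta)^2=\mu^2+(1-\cos\beta)+2h\sin\beta\ge\mu^2 .
\]

For (ii), the negative polygons at $ih+d$ and $-ih$ have centers at squared
distance
\[
|2ih+d|^2=1+4h(h-\cos\theta).
\]
For $n\ge8$ we have $h<\cos\theta$, since $\cos(\pi/10)>0.951$, so their inscribed
discs overlap. For $n=7$ the distance is $\sqrt{5-4\cos(\pi/14)}<1.05$, which is
less than the minimum width $(1+D)/2>1.054$ of the heptagon. The two heptagons are
translates of each other, so no line separates them, and they overlap.
\end{proof}

\subsection{Bit readers and bit writers}

The rest of the gadget is a drawing. Write $(x,y)$ for the point
$x(2+\xi+\bar\xi)+y(\xi-\bar\xi)$. Integer points then lie in $\Gamma$, and the six
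directions of rays are $(\pm1,\pm1)$ and $(0,\pm1)$. Cell $(0,0)$ is the
rectangle $[-10,10]\times[0,5]$, and cell $(j,t)$ is its translate by $(20j,5t)$.

An east-facing cell is entered at its \emph{port} $(-7,2)$. It has two readers,
two writers and two exits, which are the following polygonal arcs
(Figure~\ref{fig:cell}). A subscript denotes a mark carrying that strand.
\begin{align*}
R_0&:\ (-7,2),\ (-9,4),\ (-2,4),\ (-2,0)_A,\ (-2,-1),\ (0,2)\\
R_1&:\ (-7,2),\ (-6,3),\ (-6,0)_A,\ (-6,-1),\ (-3,1),\ (-2,0)_B,\ (0,2)\\
W_0&:\ (0,2),\ (5,4),\ (6,5)_C,\ (7,4),\ (8,1)\\
W_1&:\ (0,2),\ (1,4),\ (2,5)_C,\ (3,4),\ (8,1)\\
E_{\rm forward}&:\ (8,1),\ (13,1),\ (13,2)\\
E_{\rm up}&:\ (8,1),\ (8,6),\ (7,6),\ (7,7)
\end{align*}
For a west-facing cell, reflect these arcs in the line $x=0$. The strands are
reused unchanged, since each has a mirror-symmetric pair of directions. Thus
$E_{\rm forward}$ ends at the port of the next cell in the row, and $E_{\rm up}$
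ends at the port of the oppositely facing cell above.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[gray!60] (-10,0) rectangle (10,5);
\draw[thick,orange] (-7,2)--(-9,4)--(-2,4)--(-2,-1)--(0,2);
\draw[thick,blue] (-7,2)--(-6,3)--(-6,-1)--(-3,1)--(-2,0)--(0,2);
\draw[thick] (0,2)--(5,4)--(6,5)--(7,4)--(8,1);
\draw[thick,gray] (0,2)--(1,4)--(2,5)--(3,4)--(8,1);
\draw[->] (8,1)--(13,1)--(13,2);
\draw[->] (8,1)--(8,6)--(7,6)--(7,7);
\draw[->] (-11,1)--(-7,1)--(-7,2);
\draw[dashed] (0,-3)--(-5,-1)--(-6,0)--(-7,-1)--(-8,-4);
\draw[dashed,gray] (0,-3)--(-1,-1)--(-2,0)--(-3,-1)--(-8,-4);
\foreach \x/\y in {-7/2,-6/0,-2/0,2/5,6/5} \fill (\x,\y) circle (4pt);
\node at (-3,3.4) {$R_0$}; \node at (-5.2,1.8) {$R_1$};
\node at (5.7,5.6) {$W_0$}; \node at (2,5.6) {$W_1$};
\node at (12,0.3) {$E_{\rm forward}$}; \node at (9.1,6) {$E_{\rm up}$};
\end{tikzpicture}
\caption{An east-facing cell. The two possible writers of the west-facing cell
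beneath it are dashed. Each cell grows only one writer and one exit.}
\label{fig:cell}
\end{figure}

A \emph{route} is a reader followed by a writer and an exit. It is a simple arc
that leaves one port toward the NW or NE and reaches another from the south. We
mark its endpoints with the corresponding NW, NE or S ray from the positive site
at $0$. These three rays lie in $H$ and in alternate sectors, so they overlap only
in that site. The route of a transition $f(q,b)=(q',b')$ faces the same way as
$q$, and consists of $R_b$, $W_{b'}$ and the exit for the move made.

Now consider the run of a safe zig-zag automaton. Suppose that in some cell it is
in state $q$ and reads $b$. If $f(q,b)$ is defined, draw its route in that cell
and call it \emph{active}. If $f(q,1-b)$ is defined, also draw the part of
$R_{1-b}$ from the port to the mark $A$. Call this part a \emph{stub}, and give
its tip the pattern $A^+$. We call the mark $C$ of a writer its \emph{peak}.

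\begin{lemma}\label{lem:draw}
The tip of every stub is the peak of the active route of the cell beneath. The
active routes and stubs meet only at ports, where they carry different rays, and
at peaks, where they carry different members of $A^+,B,C$.
\end{lemma}

\begin{proof}
A route lies in the interior of its cell, except that its exit runs into the next
cell, its peak touches the top, and its reader dips into the cell beneath. By
symmetry, consider an east-facing cell that reads $b$. Its stub meets its active
route only at the port and, if $b=1$, at $(-2,0)$. Within the cell, the incoming
exit has $x\le-7$ and $y\le2$, so it meets them only at the port.

It remains to examine the strip $-7<x<0$, $-1\le y\le0$, which contains the dips.
If the cell beneath is unvisited, it contributes nothing to the strip, and by
safety there is no stub. Otherwise it faces west and wrote $b$. Its only
contribution is then the top of its writer, which is $y=-|x+6|$ if $b=0$ and
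$y=-|x+2|$ if $b=1$. In both cases the peak is the mark $A$ of $R_{1-b}$. Within
the strip, $R_0$ has $-2\le x\le-\frac43$, so it misses the first of these tops.
Within the strip, $R_1$ consists of a piece with $-6\le x\le-\frac92$ and the mark
$(-2,0)_B$, so it meets the second top only at that mark.
\end{proof}

\section{Building the Tile System}\label{sec:system}

\subsection{The tile types}

Apply Lemma~\ref{lem:wire} to the sixteen routes of cell $(0,0)$, eight for each
facing, with common $\varepsilon$, $\delta$ and $L$. In cell $(j,t)$ use the same
wires translated by $L\cdot(20j,5t)$. The wire of a stub is the wire of the route
of $f(q,1-b)$, cut off after its last site in $A^+$. Up to translation, only
finitely many pairs of routes or stubs come within distance $1$ of each other. We
can therefore fix $\delta$ and $L$ so that Observation~\ref{ob:apart} holds for
all pairs that meet only at common marks.

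Take the automaton of Lemma~\ref{lem:tm}. We call starred glues \emph{inputs} and
unstarred glues \emph{outputs}. The finite set $T$ is defined as follows.
\begin{itemize}
\item For each state $q$ there is a type $t_q$, to be placed at ports. It has
input $q^*$ on the side where the S ray begins.
\item For each transition $f(q,b)=(q',b')$, take the wire of its route. Assign
$t_q$ to the first site, $t_{q'}$ to the last, and a new type to every other site.
On each side shared by consecutive sites, give the earlier type an output and the
later type the complementary input. The last such pair is $q',q'^*$, and all the
others are new. The two possible outputs of $t_q$ lie on different sides, where
the NW and NE rays begin.
\item The seed $\sigma$ is a copy of $t_{q_0}$ without its input, placed at the
port of cell $(0,0)$.
\end{itemize}
Every type except the seed has exactly one input, and each input occurs on exactly
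one side of one type. An exposed output therefore determines the type, position
and rotation of the only tile that can bind to it.

\subsection{Proof of correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ consist of the wires of all active routes and stubs of the run,
filled with their tile types. Wires that meet at a port share the tile there. By
Lemma~\ref{lem:draw}, Observation~\ref{ob:apart} and Lemma~\ref{lem:gate}(i), no
two tiles of $\alpha$ overlap. The active wires form a single path from the seed,
and the stubs branch off it. Thus $\alpha$ is a tree rooted at the seed, in which
every other tile is bound by its input to its parent.

Every output in $\alpha$ binds to a child, except at the tip of a stub. By
Lemma~\ref{lem:gate}(ii) and Lemma~\ref{lem:draw}, the only tile that could bind
at such a tip overlaps a tile on the active wire of the cell beneath. That cell
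was visited earlier, so the blocking tile is an \emph{ancestor} of the tip.

We claim that every producible assembly is a subtree of $\alpha$ containing the
seed. In such a subtree every input is covered by a parent, so a new tile must
bind to an output. It cannot bind at the tip of a stub, because the blocking
ancestor is already present. It is therefore a child in $\alpha$ of a tile already
present. The claim follows by induction and passage to limits.

Conversely, a proper subtree containing the seed can always be extended by a
missing child, and attaching tiles in breadth-first order produces $\alpha$. So
$\alpha$ is the unique terminal assembly, and $(T,\sigma,1)$ is directed. In every
assembly sequence the active wires grow in the order of the run, and the peak in
each cell shows the bit written there. By Lemma~\ref{lem:tm}, row $t$ encodes the
configuration of $M$ on $w$ after $t$ steps, and $\alpha$ is finite exactly when
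$M$ halts.
\end{proof}

\end{document}
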